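# A short proof of two conjectures of Sierpiński on the functions σ and φ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ford and Konyagin proved Sierpiński's conjecture that every positive integer $k$ is the number of solutions of $\sigma(x)=m$ for some $m$. We give a short proof that needs no almost primes, no lower bound sieve and no Bombieri–Vinogradov theorem. Apart from elementary estimates, it uses only Brun's upper bound sieve and the Siegel–Walfisz theorem. The argument also proves their theorem on Euler's function. One further pigeonhole step gives Ford's theorem that every $k\ge2$ is the number of solutions of $\phi(x)=m$ for some $m$.

*Mathematics Subject Classification:* Primary 11A25, 11N64; Secondary 11N36.

## 1. Introduction

Write $A(m)$ and $B(m)$ for the numbers of preimages of $m$ under Euler's function $\phi$ and the sum of divisors function $\sigma$, respectively. In the 1950s Sierpiński proposed the following description of their values (see [E], [S]).

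**Conjecture 1 (Sierpiński).** *The function $A$ takes every integer value $k\ge2$.*

**Conjecture 2 (Sierpiński).** *The function $B$ takes every integer value $k\ge1$.*

Schinzel [S] derived both statements from Hypothesis H, and Ford [F1, Lemma 7.1] gave an induction that requires only the prime $k$-tuples conjecture. Ford and Konyagin [FK] then proved Conjecture 2 unconditionally, together with the even case of Conjecture 1. Their proof starts from shifted primes that are twice a composite almost prime, obtained from the linear sieve and the Bombieri–Vinogradov theorem. A series of moment estimates assembles these into a configuration of $3r-2$ primes, which multiplies a given multiplicity by $r$. Ford [F2] settled Conjecture 1 by a much longer argument based on Chen's theorem.

Our main purpose is to give a simpler proof of the results of [FK].

**Theorem 1.** *Every positive integer is a value of $B$.*

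**Theorem 2.** *Let $F$ be either $A$ or $B$. For all positive integers $m$ and $r$ there is a positive integer $l$ with $F(lm)=rF(m)$.*

**Corollary 3.** *Every positive multiple of a nonzero value of $A$ is a value of $A$. In particular, $A$ takes every positive even value.*

Theorem 1 and Corollary 3 follow from Theorem 2, since $B(1)=1$ and $A(1)=2$. In Section 4, which is not needed for these results, the same lemmas yield the main theorem of [F2].

**Theorem 4.** *Every integer $k\ge2$ is a value of $A$.*

The idea, in the case of $\sigma$, is as follows. If $an-1$ and $bn-1$ are prime and $N$ is small compared with $n$, then usually
$$B(Nn)=B(N/a)+B(N/b).$$
Applying this Pascal rule $r$ times, with the same $a,b$ and with numbers $n$ of very different sizes, produces the binomial coefficients $\binom rj$. We arrange that only the term with $j=1$ survives. The separation of sizes lets us use integers $n$ with a typical number of prime factors. So we only ever need two primes at a time, and the Cauchy–Schwarz inequality supplies them.

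Several ingredients come from earlier work. Lemma 1 extends [F1, Lemma 7.1], where $n$ is prime. The aim of forcing exactly $r$ alternatives, and the treatment of higher prime powers in Lemma 4, are taken from [FK]. The rest of Lemma 4 adapts the method of Erdős, who showed in [E] that a multiplicity of $\phi$ which occurs once occurs infinitely often. The second moment argument in Lemma 5 is of Romanoff's type; compare Erdős and Odlyzko [EO], and Elliott's work on ratios of shifted primes [El]. We combine it with the familiar "$W$-trick".

## 2. Preliminary lemmas

We treat both functions together. Let $(f,F,\varepsilon)$ be $(\phi,A,1)$ or $(\sigma,B,-1)$, and put $F(\xi)=0$ when $\xi$ is not an integer. The letters $p,q,s,P$ denote primes, and $w$ denotes a prime power (possibly a prime). Thus
$$f(s)=s-\varepsilon,\qquad w/2\le f(w)\le 2w .$$
As usual, $\tau(n)$ counts the divisors of $n$, and $\Omega(n)$ counts its prime factors with multiplicity. We use freely the estimates of Chebyshev and Mertens and the bound $\tau(n)\le n^{o(1)}$.

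We begin with the Pascal rule.

**Lemma 1.** *Let $a,b,N,n$ be positive integers with $a\ne b$, and let $P>N+2$ be a prime factor of $n$. Assume that*

(i) *$an+\varepsilon$ and $bn+\varepsilon$ are prime;*

(ii) *no prime power $w$ other than these two satisfies $P\mid f(w)$ and $f(w)\mid Nn$.*

*Then, for every positive integer $d<P$,*
$$F\Big(\frac{Nn}{d}\Big)=F\Big(\frac{N}{ad}\Big)+F\Big(\frac{N}{bd}\Big).\tag{1}$$

*Proof.* Let $f(X)=Nn/d$. Then $P\mid f(X)$, so $P\mid f(w)$ for some prime power $w$ exactly dividing $X$. By (ii), $w=cn+\varepsilon$ with $c\in\{a,b\}$. Hence $X=(cn+\varepsilon)Y$ with $f(Y)=N/(cd)$.

Conversely, let $c\in\{a,b\}$ and $f(Y)=N/(cd)$. Every prime factor of $Y$ is at most $N+1$, while both primes in (i) exceed $N+1$. Therefore $X=(cn+\varepsilon)Y$ satisfies $f(X)=Nn/d$, and $X$ determines $c$ and $Y$. ∎

The next two lemmas are the classical results that we quote.

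**Lemma 2 (Siegel–Walfisz; see [D, Chapter 22]).** *Fix $K>0$. As $y\to\infty$, the number of primes $s\le y$ with $s\equiv\varepsilon\pmod a$ is $(1+o(1))\,y/(\phi(a)\log y)$, uniformly for $a\le(\log y)^K$.*

**Lemma 3 (Brun).** *Let $a_i>0$ and $b_i$ $(1\le i\le h)$ be integers with*
$$E=\prod_i a_i\prod_{i<j}|a_ib_j-a_jb_i|\ne0 .$$
*For $y\ge2$, the number of positive integers $n\le y$ for which every $a_in+b_i$ is prime is*
$$\ll_h \frac{y\,(\log\log 3E)^h}{(\log y)^h}.$$

*Proof.* Apply the upper bound sieve [HR, Theorem 2.2] with the primes $h<p<\sqrt y$ not dividing $E$. Each of them removes exactly $h$ residue classes, and at most $h\sqrt y$ values of $n$ make some $a_in+b_i$ a prime below $\sqrt y$. The count is therefore $\ll_h (E/\phi(E))^h\,y/(\log y)^h$, and $E/\phi(E)\ll\log\log 3E$. ∎

For distinct positive integers $a,b$, let $R(a,b;x)$ be the number of positive integers $n\le x$ for which $an+\varepsilon$ and $bn+\varepsilon$ are both prime. We call the pair $(a,b)$ *rich at $x$* if
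$$R(a,b;x)\ge x/\log^2x .$$
For a rich pair, condition (ii) of Lemma 1 can be met as well.

**Lemma 4.** *Let $x$ be sufficiently large and put $L=\log x$. Let $a,b,N\le e^{\sqrt L}$ be positive integers such that $(a,b)$ is rich at $x$ and $\tau(N)\le L^{1/10}$. Then there is an $n\le x$ with $\tau(n)\le L^7$ for which (1) holds for all positive integers $d\le e^{\sqrt L}$.*

*Proof.* At least $x/L^2$ integers $n\le x$ satisfy (i). We discard three sets of them, each of size $o(x/L^2)$ uniformly in $a,b,N$.

First discard those with $n\le\sqrt x$ or $\Omega(n)>10\log L$. Since
$$\sum_{n\le x}(3/2)^{\Omega(n)}\le x\prod_{p\le x}\Big(1-\frac3{2p}\Big)^{-1}\ll xL^{3/2}$$
and $10\log(3/2)>4$, there are $O(xL^{-5/2})$ of these. Each remaining $n$ has $\tau(n)\le2^{\Omega(n)}\le L^7$, and its largest prime factor $P$ satisfies
$$P>z:=x^{1/(20\log L)}>e^{4\sqrt L}.$$

Next discard those $n$ for which (ii) fails, for this $P$, with a non-prime $w$. In that case $w\ge f(w)/2>z/2$, and $Nn$ is a multiple of $f(w)$ not exceeding $Nx$. There are $O(\sqrt y)$ non-prime prime powers up to $y$, so the number of such $n$ is at most
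$$\sum_{\substack{w>z/2\\ w\text{ not prime}}}\frac{2Nx}{w}\ll \frac{Nx}{\sqrt z}\le xe^{-\sqrt L}.$$

Finally, discard the remaining $n$ for which (ii) fails with a prime $w$. Write $n=uP$, so that $u\le x/z$. Then $w=cP+\varepsilon$, where $c\mid Nu$ and $c\ne au,bu$. Thus
$$P,\qquad auP+\varepsilon,\qquad buP+\varepsilon,\qquad cP+\varepsilon$$
are all prime. For given $u$, let $Z(u)$ be the number of primes $P\le x/u$ that arise. Apply Lemma 3 once to the first three forms, and once to all four forms for each $c$. In each case $0<E\le x^{O(1)}$ and $\log(x/u)\ge L/(20\log L)$, so
$$Z(u)\le \frac xu\,L^{-3+o(1)}\qquad\text{and}\qquad Z(u)\le\frac xu\,\tau(Nu)\,L^{-4+o(1)}.$$
Take the geometric mean of these bounds and use $\tau(Nu)\le L^{1/10}\tau(u)$. This gives
$$\sum_uZ(u)\le xL^{-3.45+o(1)}\sum_{u\le x}\frac{\sqrt{\tau(u)}}u .$$
The last sum is at most $\prod_{p\le x}\big(1+\sqrt2/p+O(p^{-2})\big)\ll L^{\sqrt2}$. As $\sqrt2<1.45$, the total is $o(x/L^2)$.

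Some $n$ survives, and Lemma 1 applies to it. ∎

## 3. The main argument

Fix a positive integer $T$. Let $W$ be the product of all primes up to some bound, which is taken sufficiently large in terms of $T$. Define *scales* $x_1<\dots<x_T$ by
$$\log x_T=W^{1/100},\qquad \log x_{t}=(\log x_{t+1})^{1/100}\quad(1\le t<T).$$
Each $\log x_t$ is then a fixed positive power of $W$. Put $\lambda=\log\log W$. By the estimates of Chebyshev and Mertens, $W/\phi(W)\gg\lambda$.

**Lemma 5.** *There is an absolute constant $\delta\in(0,1)$, independent of $T$, with the following property. If $H\subset[1,W^3]$ is a set of at least $\sqrt W$ multiples of $W$, then at each scale at least $\delta|H|^2$ ordered pairs of distinct elements of $H$ are rich.*

*Proof.* Let $x$ be a scale and $L=\log x$. All implied constants in this proof are absolute. For $a\in H$, Lemma 2 with $y=ax+\varepsilon$ shows that the number of $n\le x$ with $an+\varepsilon$ prime is
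$$(1+o(1))\frac a{\phi(a)}\frac xL\gg\frac{\lambda x}L .$$
Let $\nu(n)$ be the number of $a\in H$ with $an+\varepsilon$ prime. Then $S:=\sum_{n\le x}\nu(n)\gg|H|\lambda x/L$, and in particular $S\ge2x$. By the Cauchy–Schwarz inequality,
$$\sum_{\substack{a,b\in H\\ a\ne b}}R(a,b;x)=\sum_{n\le x}\nu(n)^2-S\ \ge\ \frac{S^2}{2x}\ \gg\ |H|^2\,\frac{\lambda^2x}{L^2}.$$
The pairs that are not rich contribute at most $|H|^2x/L^2$, which is negligible because $\lambda\to\infty$. Each rich pair contributes $O(\lambda^2x/L^2)$, by Lemma 3 with $E=ab|a-b|\le W^9$. Hence $\gg|H|^2$ pairs are rich. ∎

**Lemma 6.** *Let $1\le r\le T$, and let $(a_i,b_i)$, $1\le i\le r$, be pairs of integers in $[1,W^3]$. Suppose that $(a_i,b_i)$ is rich at $x_{t_i}$, where $t_1,\dots,t_r$ are distinct. Then for each positive integer $C\le W^{4T}$ there is a positive integer $n$ with*
$$F(Cn)=\sum_{c_1\in\{a_1,b_1\}}\cdots\sum_{c_r\in\{a_r,b_r\}}F\Big(\frac C{c_1\cdots c_r}\Big).$$

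*Proof.* We may assume that $t_1<\dots<t_r$. Choose $n_1,\dots,n_r$ in turn, obtaining $n_i$ from Lemma 4 with $x=x_{t_i}$, the pair $(a_i,b_i)$, and $N=N_i:=Cn_1\cdots n_{i-1}$.

To check the hypotheses, let $L=\log x_{t_i}$. We have $W^{4T}\le e^{\sqrt L}$ and $\tau(C)\le W^{o(1)}=L^{o(1)}$. The bounds on the earlier $n_j$ give
$$\tau(N_i)\le L^{o(1)+7(100^{-1}+100^{-2}+\cdots)}\le L^{1/10},\qquad \log N_i\le 4T\log W+TL^{1/100}\le\sqrt L,$$
as required. With $N_{r+1}=Cn_1\cdots n_r$, we obtain
$$F\Big(\frac{N_{i+1}}d\Big)=F\Big(\frac{N_i}{a_id}\Big)+F\Big(\frac{N_i}{b_id}\Big)\qquad(1\le i\le r,\ \ d\le W^{3T}).$$
Apply this for $i=r,r-1,\dots,1$ with $d=c_{i+1}\cdots c_r$, and take $n=n_1\cdots n_r$. ∎

*Proof of Theorem 2.* Take $T=\lceil r/\delta\rceil$, let $W$ be large in terms of $T$ and $m$, and put
$$H=\{pW: m<p\le W\}.$$
By Lemma 5 and the pigeonhole principle, some pair $a=pW$, $b=qW$ with $p\ne q$ is rich at $r$ or more scales. Apply Lemma 6 with every $(a_i,b_i)$ equal to $(a,b)$ and with $C=ma^{r-1}b$. Grouping the terms by the number $j$ of indices with $c_i=b$, we find that
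$$F(ma^{r-1}bn)=\sum_{j=0}^r\binom rjF\big(m(p/q)^{j-1}\big).$$
Since $p$ and $q$ are distinct primes larger than $m$, the number $m(p/q)^{j-1}$ is an integer only when $j=1$. The right side therefore equals $rF(m)$, and we may take $l=a^{r-1}bn$. ∎

Theorems 1 and 2 and Corollary 3 are now proved.

## 4. All multiplicities of Euler's function

To reach odd values of $A$, we use two rich pairs whose ratios differ by a power of $3$. We need the values $A(1)=2$, $A(2)=3$ and $A(8)=5$, and the fact that
$$A(2\cdot3^D)\in\{2,4\}\qquad(D\ge1).\tag{2}$$
To see (2), let $\phi(X)=2\cdot3^D$. Since $\phi(X)>2$ and $4\nmid\phi(X)$, we have $X=w$ or $X=2w$ with $w$ an odd prime power. The only possibilities are $w=3^{D+1}$ and, when it is prime, $w=2\cdot3^D+1$.

*Proof of Theorem 4.* We may assume that $k\ne2,5$, so that $k=3u+4v$ with integers $u,v\ge0$. Take $T=\lceil2k/\delta\rceil$ and $I=\lceil4/\delta\rceil$, let $W$ be large, and put
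$$H=\{3^ipW:\ 1\le i\le I,\ \ 3<p\le W\}.$$
Then $|H|=IJ$, where $J$ is the number of primes in $(3,W]$.

Call an ordered pair from $H$ *good* if it is rich at $k$ or more scales. If $G$ pairs are good, Lemma 5 gives $\delta T|H|^2\le TG+k|H|^2$, so $G\ge\frac12\delta|H|^2$. Hence there is some $b=3^gqW\in H$ such that $(a,b)$ is good for at least $\frac12\delta IJ\ge2J$ elements $a=3^ipW$ of $H$. At most $I<J$ of these have $p=q$, so two of them share the same prime $p\ne q$. Call these two elements $a$ and $3^Da$, where $D\ge1$.

By (2), $k=3u+v'A(2\cdot3^D)$ with $v'=v$ or $v'=2v$. Put $r=u+v'$, so that $1\le r\le k$. Let $u$ of the numbers $a_1,\dots,a_r$ equal $a$, and let the other $v'$ equal $3^Da$. The pairs $(a_i,b)$ are good, so we can assign to them distinct scales at which they are rich. Apply Lemma 6 to these pairs with the integer
$$C=2a_1\cdots a_r\,b/a\le W^{4T}.$$

If exactly $j$ of the $c_i$ equal $b$, then
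$$\frac C{c_1\cdots c_r}=\frac{2b}a\prod_{i:\,c_i=b}\frac{a_i}b=2\cdot3^e\,(p/q)^{j-1}$$
for some $e\in\mathbb Z$. This is not an integer unless $j=1$. When $j=1$ and $c_i=b$, it equals $2a_i/a$. Therefore
$$A(Cn)=\sum_{i=1}^rA(2a_i/a)=uA(2)+v'A(2\cdot3^D)=k.\qquad∎$$
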